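\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

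\begin{document}

\title[Categorical entropy and the index theorem]
{Categorical entropy on abelian surfaces via the index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Categorical entropy, abelian surfaces, index theorem}

\begin{abstract}
We give a short proof of Yoshioka's formula for the categorical entropy of
Fourier-Mukai transforms on an abelian surface, by counting the negative
eigenvalues of a tridiagonal matrix.
\end{abstract}

\maketitle

\section{Introduction}

The categorical entropy $h_t(\Phi)$ $(t \in \RR)$ of Dimitrov, Haiden,
Katzarkov and Kontsevich \cite{DHKK} measures the growth of the iterates of an
endofunctor $\Phi$. For an autoequivalence of the derived category $\bD(X)$ of
a smooth projective variety, Kikuta and Takahashi \cite{KT} proposed the
equality $h_0(\Phi)=\log \rho(\Phi)$, with $\rho(\Phi)$ the spectral radius on
the algebraic cohomology. In \cite{Y}, Yoshioka verified it for abelian
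surfaces. His main theorem gives the whole function $h_t(\Phi)$ when $\Phi$
acts through a $2 \times 2$ matrix $A$ on the lattice spanned by $1$, an ample
class $H$ and the class of a point. The proof follows the slopes of
semi-homogeneous sheaves under a linear fractional transformation, and it is
divided according to $\tr A>2$, $\tr A=2,1,0$ and the sign of an entry of $A$.

More general results are now available. The function $h_t(\Phi)$ is affine for
every autoequivalence of an abelian surface by Fan and Filip \cite{FF}, and of
an abelian variety by Fan \cite{F1}. Its constant term is $\log \rho(\Phi)$ in
any dimension. Yoshida \cite{Yd} proved this with Bridgeland stability
conditions, and Fan \cite{F2} with a uniform bound for the cohomology of
kernels. The slope is the subject of a separate argument in \cite{F2}, which
identifies it with a symplectic translation number by comparing central
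extensions.

This note gives a direct proof of Yoshioka's formula (Theorem \ref{thm:main}),
in which the constant term and the slope are found together. The point is not
to compose the kernels. If the kernel of $\Phi$ has positive rank, then the
$\Ext$ groups between a line bundle and the image of a line bundle under
$\Phi^n$ are the cohomology groups of one semi-homogeneous vector bundle on
$X^{n+1}$. Apart from its two ends, the Hermitian form of this bundle is a
multiple of the tridiagonal matrix with rows $(-1,\tr A,-1)$, whose eigenvalues
are $\tr A-2\cos (l\pi/n)$. Mumford's index theorem then gives the entropy for
all traces and both signs at once. We need no stability, no estimate for
degenerate bundles, no dynamics of slopes and no central extension. Nor do we
need to know that the kernel of $\Phi^n$ is a sheaf up to shift. The same method
also recovers the equality $h_0=\log\rho$ for the endofunctors treated in
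\cite{Y} (Proposition \ref{prop:KT}).

Several ingredients are borrowed. The facts in subsection \ref{subsect:sh} are
due to Mukai \cite{Mu1} and Orlov \cite{Or1}. Both \cite{Y} and \cite{F2} use
semi-homogeneity to compare $\Ext$ groups with Euler characteristics. The shift
in a composite of two kernels was expressed as an index by Polishchuk \cite{P}
and Orlov \cite[sect. 4]{Or1}. Our passage to $X^{n+1}$ imitates the Hessian of
the discrete action in Lagrangian dynamics \cite{MM}, and the resulting slope is
an analogue of Bott's mean index of a closed geodesic \cite{B}.

\section{Fourier-Mukai kernels on an abelian surface}

\subsection{Notation.}
We work over $\CC$. For an abelian variety $Y$, we write $T_y$ for the
translation by $y$, and $P_\beta$ for the line bundle given by
$\beta \in \widehat{Y}=\Pic^0(Y)$. We identify a class $\xi \in \NS(Y)_\QQ$ with
its Hermitian form on the tangent space of $Y$, so that ample classes are
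positive definite. The index $\ind \xi$ is the largest dimension of a negative
definite subspace. For a vector bundle $F$, we put $\mu(F):=c_1(F)/\rk F$.
The integral functor with kernel $\bE \in \bD(Y \times Z)$ is denoted by
$\Phi^{\bE}_{Y \to Z}$.

Throughout, $X$ is an abelian surface, $H$ is an ample divisor with
$(H^2)=2D$, and $\varrho_X$ is the class of a point. The algebraic Mukai lattice
is $H^*(X,\ZZ)_{\alg}=\ZZ \oplus \NS(X) \oplus \ZZ\varrho_X$ with the quadratic
form $(r,\xi,e) \mapsto (\xi^2)-2re$. An endofunctor $\Phi$ of $\bD(X)$ of
Fourier-Mukai type acts on it by $\Phi(\ch E)=\ch \Phi(E)$, and $\rho(\Phi)$ is
the spectral radius of this action. An autoequivalence acts as an isometry.
The classes $e^\xi$ $(\xi \in \NS(X))$ span $H^*(X,\RR)_{\alg}$, since
$e^0=1$, $e^\xi-e^{-\xi}=2\xi$ and $e^H+e^{-H}=2+2D\varrho_X$.

\subsection{Semi-homogeneous vector bundles}\label{subsect:sh}

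A vector bundle $F$ on an abelian variety $Y$ is semi-homogeneous if for every
$y \in Y$ there is $P \in \Pic^0(Y)$ with $T_y^*F \cong F \otimes P$.
Line bundles have this property, and it is preserved by tensor products and by
pull-backs under homomorphisms. We fix a basis of the tangent space of $Y$.

\begin{prop}[{cf. \cite{Mu1}, \cite{Mum}}]\label{prop:index}
Let $F$ be a semi-homogeneous vector bundle on $Y$.
\begin{enumerate}
\item[(1)]
$\chi(F)=C \cdot \rk F \cdot \det \mu(F)$, where $C>0$ does not depend on $F$.
\item[(2)]
If $\chi(F) \ne 0$, then $H^k(Y,F)=0$ for $k \ne \ind \mu(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
For line bundles, these are the Riemann-Roch theorem and the index theorem
\cite[sect. 16]{Mum}. We recall the reduction to this case. Let $r:=\rk F$, and
let $r_Y$ be the multiplication by $r$. Then
$F_0:=r_Y^*F \otimes (\det F)^{\otimes -r}$ is semi-homogeneous and
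$c_1(F_0)=0$. If $T_y^*F_0 \cong F_0 \otimes P$, then taking determinants gives
$P^{\otimes r} \cong \cO_Y$, so $T_{ry}^*F_0 \cong F_0$. Thus $F_0$ is invariant
under all translations. Such a bundle is a successive extension of members of
$\Pic^0(Y)$ \cite[Thm. 4.17]{Mu1}. Hence $r_Y^*F$ is a successive extension of
$r$ line bundles of class $r^2\mu(F)$. Both claims follow, because
$\chi(r_Y^*F)=r^{2\dim Y}\chi(F)$ and $H^k(Y,F)$ is a direct summand of
$H^k(Y,r_Y^*F)$.
\end{proof}

\begin{prop}[{\cite[Thm. 2.10, Cor. 2.13]{Or1}}]\label{prop:Orlov}
Let $Y,Z$ be abelian varieties and $\Phi=\Phi^{\bE}_{Y \to Z}$ an equivalence.
There is an isomorphism of abelian varieties
$Y \times \widehat{Y} \to Z \times \widehat{Z}$, $(y,\beta) \mapsto (z,\gamma)$,
such that
$\Phi(T_{y*}(\cdot) \otimes P_\beta) \cong T_{z*}\Phi(\cdot) \otimes P_\gamma$.
In terms of the kernel,
\begin{equation}\label{eq:Orlov}
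T_{(y,z)}^*\bE \cong \bE \otimes (P_\beta^{-1} \boxtimes P_\gamma).
\end{equation}
\end{prop}

\begin{lem}\label{lem:kernel}
If moreover $\bE$ is a coherent sheaf of rank $r>0$, then $\bE$ is a
semi-homogeneous vector bundle.
\end{lem}

\begin{proof}
If $y=0$ and $z=0$, then taking determinants in \eqref{eq:Orlov} gives
$r\beta=0$. So the homomorphism $Y \times \widehat{Y} \to Y \times Z$,
$(y,\beta) \mapsto (y,z)$, has finite kernel. It is surjective, since
$\dim Y=\dim Z$. Hence \eqref{eq:Orlov} applies to every translation of
$Y \times Z$. In particular $\bE$, being locally free at some point, is locally
free everywhere.
\end{proof}

\subsection{The Hermitian form of the kernel}\label{subsect:A}

We consider an autoequivalence $\Phi=\Phi^{\bE}_{X \to X}$ with
$\bE \in \Coh(X \times X)$ which preserves
$L:=\ZZ \oplus \ZZ H \oplus \ZZ\varrho_X$. Let
\begin{equation*}
A=\begin{pmatrix} a & b\sqrt{D}\\ c\sqrt{D} & d \end{pmatrix},\quad
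a,b,c,d \in \RR,\quad ad-bcD=1.
\end{equation*}
We identify $(r,mH,e) \in L_\RR$ with the symmetric matrix
$W=\left(\begin{smallmatrix} r & m\sqrt{D}\\ m\sqrt{D} & e
\end{smallmatrix}\right)$, and say that $\Phi$ is \emph{associated to} $A$ if it
acts on $L_\RR$ by $W \mapsto AW\,{}^tA$. With $v_{p,q}:=(p^2,pqH,q^2D)$, this
means
\begin{equation}\label{eq:action}
\Phi(v_{p,q})=v_{ap+bDq,\;cp+dq}.
\end{equation}
The equivalences of the main theorem of \cite{Y} are those with
$a,b,c,d \in \ZZ$ and $\tr A \geq 0$. Since $v_{0,1}=D\varrho_X$, we have
\begin{equation}\label{eq:point}
\Phi(\varrho_X)=(b^2D,bdH,d^2),\quad
\Phi^{-1}(\varrho_X)=(b^2D,-abH,a^2).
\end{equation}
We identify the tangent space of $X$ with $\CC^2$ so that $H$ becomes the
identity matrix $I$.

\begin{lem}\label{lem:form}
Assume that $\Phi$ is associated to $A$ and $b \ne 0$. Then $\bE$ is a
semi-homogeneous vector bundle, and there is a unitary matrix $U$ such that
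\begin{equation}\label{eq:form}
\mu(\bE)=\frac{1}{bD}\begin{pmatrix} aI & -U^*\\ -U & dI \end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:point}, $\rk \bE=b^2D>0$, so Lemma \ref{lem:kernel} applies.
For a point $x \in X$, we have $\Phi(k_x)=\bE_{|\{x\} \times X}$ and
$\Phi^{-1}(k_x)=\bE^\vee_{|X \times \{x\}}[2]$. Hence \eqref{eq:point} gives the
diagonal blocks, that is, \eqref{eq:form} holds for some matrix $U$.

For $m,m' \in \ZZ$, put $s:=(a+bDm)(d+bDm')$. Applying \eqref{eq:action} to
$e^{mH}=v_{1,m}$, we get
\begin{equation*}
\begin{split}
\chi\bigl(\bE \otimes (\cO_X(mH) \boxtimes \cO_X(m'H))\bigr)
&=\int_X \Phi(e^{mH})e^{m'H}\\
&=D\bigl(c+dm+(a+bDm)m'\bigr)^2=\frac{(s-1)^2}{b^2D}.
\end{split}
\end{equation*}
By Proposition \ref{prop:index} (1), the left hand side is a constant multiple of
\begin{equation*}
\det \begin{pmatrix} (a+bDm)I & -U^*\\ -U & (d+bDm')I \end{pmatrix}
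=\det(sI-U^*U).
\end{equation*}
As $s$ takes infinitely many values, the Hermitian matrix $U^*U$ has the
characteristic polynomial $(s-1)^2$. Therefore $U^*U=I$.
\end{proof}

\section{Entropy and the index}

For a line bundle $M$ on $X$, we put $M_i:=M(3iH)$ and
$G_M:=M_0 \oplus M_1 \oplus M_2$. Since $3H$ is very ample, $G_M$ and its dual
are split generators of $\bD(X)$ \cite[Thm. 4]{Or2}. For the pair of generators
$G_{M'}^\vee$, $G_M$, the usual expression of the entropy by $\Ext$ groups reads
as follows.

\begin{prop}[{\cite[sect. 2]{DHKK}, \cite[Prop. 3.8]{KT}}]\label{prop:DHKK}
Let $\Phi$ be an endofunctor of $\bD(X)$ of Fourier-Mukai type, no power of
which is zero. For any line bundles $M,M'$,
\begin{equation*}
h_t(\Phi)=\lim_{n \to \infty}\frac{1}{n}\log
\sum_{k \in \ZZ} \dim H^k(X,\Phi^n(G_M) \otimes G_{M'})\,e^{-kt}.
\end{equation*}
\end{prop}

We are free to choose $M,M'$ and to compute the limit along a subsequence.
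This lets us avoid all vanishing Euler characteristics.

\begin{lem}\label{lem:growth}
Let $\Phi$ be an endofunctor of $\bD(X)$ of Fourier-Mukai type which is
invertible on $H^*(X,\RR)_{\alg}$. Assume the following.
\begin{enumerate}
\item[$(*)$]
If $M,M'$ are line bundles, $n \geq 1$ and
$\chi(\Phi^n(M) \otimes M') \ne 0$, then $H^*(X,\Phi^n(M) \otimes M')$ is
concentrated in one degree $k_n(M,M')$.
\end{enumerate}
Then $h_0(\Phi)=\log \rho(\Phi)$. If in addition $k_n(M,M')-\kappa n$ is bounded
for some $\kappa \in \RR$, then $h_t(\Phi)=\log \rho(\Phi)-\kappa t$.
\end{lem}

\begin{proof}
Let $\|\Phi^n\|$ be an operator norm on $H^*(X,\RR)_{\alg}$. By compactness,
$\Phi^n/\|\Phi^n\|$ converges along a subsequence to an operator $B \ne 0$.
Since the classes $e^\xi$ span $H^*(X,\RR)_{\alg}$, the polynomial
$Q(\xi,\xi'):=\int_X B(e^\xi)e^{\xi'}$ on $\NS(X) \times \NS(X)$ is not zero.
Neither is a product of nine translates of $Q$. So we can choose $M,M'$ with
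$Q(c_1(M_i),c_1(M'_j)) \ne 0$ for all $0 \leq i,j \leq 2$. These nine numbers
are the limits of $\chi(\Phi^n(M_i) \otimes M'_j)/\|\Phi^n\|$ along the
subsequence. Hence for large $n$ in the subsequence, $(*)$ shows that the sum in
Proposition \ref{prop:DHKK} equals
\begin{equation*}
\sum_{0 \leq i,j \leq 2}|\chi(\Phi^n(M_i) \otimes M'_j)|\,e^{-k_n(M_i,M'_j)t}.
\end{equation*}
For $t=0$ this lies between two positive constant multiples of $\|\Phi^n\|$.
Under the additional assumption, it lies between two such multiples of
$\|\Phi^n\|e^{-\kappa nt}$ for each $t$. The claims follow from
$\|\Phi^n\|^{1/n} \to \rho(\Phi)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Phi$ be an autoequivalence associated to $A$ as in subsection
\ref{subsect:A}. Then $\rho(\Phi)=\rho(A)^2$ and
$h_t(\Phi)=\log \rho(\Phi)-\kappa t$, where
\begin{equation}\label{eq:kappa}
\kappa:=\frac{2}{\pi}\operatorname{length}
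\{\theta \in (0,\pi) \mid b(\tr A-2\cos\theta)<0\}.
\end{equation}
In particular, $h_t(\Phi)=\log \rho(\Phi)=0$ if $b=0$, and for $b \ne 0$ we
have the following values of $\kappa$:
\begin{equation*}
\begin{array}{c|ccc}
 & \tr A \geq 2 & \tr A=1 & \tr A=0\\ \hline
b>0 & 0 & 2/3 & 1\\
b<0 & 2 & 4/3 & 1
\end{array}
\end{equation*}
\end{thm}

\begin{rem}
For $a,b,c,d \in \ZZ$, the last sentence is the main theorem of \cite{Y}.
As there, the Picard number of $X$ is arbitrary.
\end{rem}

\begin{proof}
The action of $\Phi$ on $L_\RR$ is the symmetric square of $A$, so its spectral
radius is $\rho(A)^2 \geq 1$. By the Hodge index theorem $L_\RR^\perp$ is
negative definite, so the eigenvalues of the isometry $\Phi$ on it have absolute
value $1$. Hence $\rho(\Phi)=\rho(A)^2$. It remains to check the assumptions of
Lemma \ref{lem:growth}.

(I). Let $b=0$. As $\Phi(\varrho_X)=d^2\varrho_X$ is primitive, $a=d=\pm 1$ and
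$\rho(A)=1$. By generic flatness of $\bE$, $\Phi(k_x)$ is a sheaf for some $x$,
and then for all $x$ by Proposition \ref{prop:Orlov}. Its class is $\varrho_X$,
so it is the structure sheaf of a point. An autoequivalence with this property
is the composite of an automorphism of $X$ and a twist by a line bundle
\cite[Cor. 5.23]{H}. Thus $\Phi^n(M) \otimes M'$ is a line bundle on $X$, and by
Proposition \ref{prop:index}, $(*)$ holds with $0 \leq k_n(M,M') \leq 2$.
Hence $h_t(\Phi)=0$.

(II). Let $b \ne 0$. Number the factors of $X^{n+1}$ from $0$ to $n$, and let
$p_j$ and $p_{j-1,j}$ be the projections. By Lemma \ref{lem:form},
\begin{equation}\label{eq:F}
F_n:=p_0^*M \otimes p_{0,1}^*\bE \otimes p_{1,2}^*\bE \otimes \cdots \otimes
p_{n-1,n}^*\bE \otimes p_n^*M'
\end{equation}
is a semi-homogeneous vector bundle on $X^{n+1}$. We push it forward along the
factors $0,1,\dots,n-1$ in turn. Flat base change and the projection formula give
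\begin{equation}\label{eq:Fubini}
H^k(X,\Phi^n(M) \otimes M') \cong H^k(X^{n+1},F_n).
\end{equation}
So by Proposition \ref{prop:index}, $(*)$ holds with $k_n(M,M')=\ind \mu(F_n)$.

Now $\mu(F_n)$ is a Hermitian form in $(z_0,\dots,z_n) \in (\CC^2)^{n+1}$, and it
is the sum of the forms of the factors in \eqref{eq:F}. We restrict it to the
subspace $z_0=z_n=0$. This removes $M$ and $M'$, and lowers the index by at most
the codimension $4$. We substitute $z_j=U^jw_j$. Since $U$ is unitary,
\eqref{eq:form} shows that the restricted form is
\begin{equation*}
\frac{1}{bD}\sum_{j=1}^{n-1}
\Bigl((a+d)|w_j|^2-2\re (w_j^*w_{j-1})\Bigr),\quad w_0=w_n=0.
\end{equation*}
Its matrix sends $(w_j)_j$ to
$\frac{1}{bD}\bigl((\tr A)w_j-w_{j-1}-w_{j+1}\bigr)_j$. The vectors
$w_j=\sin(jl\pi/n)\,w$ $(w \in \CC^2)$ show that the eigenvalues are
\begin{equation*}
\frac{1}{bD}\left(\tr A-2\cos\frac{l\pi}{n}\right),\quad 1 \leq l \leq n-1,
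\end{equation*}
each with multiplicity $2$. Such an eigenvalue is negative exactly when $l\pi/n$
belongs to the set in \eqref{eq:kappa}, which is an interval of length
$\kappa\pi/2$. The number of these $l$ differs from $\kappa n/2$ by at most $1$.
Therefore $|k_n(M,M')-\kappa n| \leq 6$, and Lemma \ref{lem:growth} gives
$h_t(\Phi)=\log \rho(\Phi)-\kappa t$.

Finally, the increasing function $\tr A-2\cos\theta$ on $(0,\pi)$ is positive if
$\tr A \geq 2$, and it vanishes at $\pi/3$ if $\tr A=1$ and at $\pi/2$ if
$\tr A=0$. This gives the table.
\end{proof}

\subsection{The conjecture of Kikuta and Takahashi}

The other entropy formula of \cite{Y} also follows from Lemma \ref{lem:growth},
with no separate lower bound. Only here do we use Orlov's theorem that every
equivalence between derived categories of abelian varieties has a kernel which
is a shifted sheaf \cite[Thm. 1.4, Prop. 3.2]{Or1}.

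\begin{prop}[\cite{Y}]\label{prop:KT}
If $\Phi$ is a composite of autoequivalences of $\bD(X)$ and of functors
$f^*$, $f_*$ for finite morphisms $f:X \to X$, then $h_0(\Phi)=\log \rho(\Phi)$.
\end{prop}

\begin{proof}
Since $f_*f^*=\deg f$ on cohomology, $\Phi$ is invertible on
$H^*(X,\RR)_{\alg}$. It is enough to write each factor of $\Phi$, up to shift,
as a composite of integral functors whose kernels are semi-homogeneous vector
bundles on products of abelian surfaces. Indeed, the product of these kernels
formed as in \eqref{eq:F} then satisfies \eqref{eq:Fubini} up to a shift of
degree, and Proposition \ref{prop:index} gives $(*)$.

Let $\bP$ be the Poincar\'e bundle. By \cite{Mu2},
$S:=\Phi^{\bP}_{\widehat{X} \to X}$ is an equivalence, and the kernel of
$S^{-1}$ is $\bP^\vee[2]$. The kernels of $f^*S$ and $S^{-1}f_*$ are pull-backs
of $\bP$ and $\bP^\vee[2]$. So $f^*=(f^*S)S^{-1}$ and $f_*=S(S^{-1}f_*)$ have the
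required form. For an autoequivalence $\Psi$, there is a line bundle $N$ with
$\rk \Psi(N) \ne 0$, since the classes $e^\xi$ span $H^*(X,\RR)_{\alg}$. Put
$S_N:=S(\cdot) \otimes N$, so that $S_N(k_0)=N$. The kernel of $\Psi S_N$ is a
shifted sheaf of nonzero rank. By Lemma \ref{lem:kernel},
$\Psi=(\Psi S_N)S_N^{-1}$ has the required form too.
\end{proof}

\end{document}
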